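# Gutt–Hutchings capacities and recognition of non-smooth symplectic balls and ellipsoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two consecutive Gutt–Hutchings capacities of a convex body in $\mathbb R^4$ coincide if and only if its interior is symplectomorphic to the interior of a rational ellipsoid. No regularity of the boundary is assumed. In particular, the generalized Zoll convex bodies in $\mathbb R^4$ are exactly the convex symplectic balls, and every combinatorially Zoll polytope without Lagrangian $2$-faces is a symplectic ball. As one ingredient, we show in every dimension that almost every boundary point of a convex body lies on only one characteristic.

## 1 Introduction

Let $K\subset\mathbb R^{2n}$ be a convex body with the origin in its interior, and let $H=H_K$ be the convex, positively $2$-homogeneous function with $K=\{H\le1\}$. We write $J$ for the standard complex structure, $\omega(u,v)=\langle Ju,v\rangle$, and $\lambda=\frac12\omega(x,dx)$. A *characteristic* is a Lipschitz curve satisfying
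$$\dot x(t)\in J\partial H(x(t))\quad\text{a.e.}$$
The function $H$ is constant along characteristics. On $\partial K$ we have $\lambda(\dot x)=1$, so the action $\mathcal A(\gamma)=\int_\gamma\lambda$ of a closed characteristic equals its period.

Let $\operatorname{Char}_T(\partial K)$ be the space of $T$-periodic characteristics on $\partial K$, with the uniform topology. It is compact, the circle acts on it by time shifts, and it carries the evaluation map $\operatorname{ev}(\gamma)=\gamma(0)$. For the least possible $T$ it is the space of systoles $\operatorname{Sys}(\partial K)$.

**Capacities and the Zoll property**

We use Alexander–Spanier cohomology over a field. For an $S^1$-space $X$, let $e\in H^2_{S^1}(X)$ be the pull-back of the generator of $H^2(BS^1)$. The Fadell–Rabinowitz index $\operatorname{ind}_{\rm FR}(X)$ is the least $i$ with $e^i=0$ [FR78]. We denote by $c_1\le c_2\le\cdots$ the Gutt–Hutchings capacities, with rational coefficients as in [GH18]. The number $c_1(K)$ is the action of a systole. For the ellipsoid
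$$E(a,b)=\{\pi|z_1|^2/a+\pi|z_2|^2/b\le1\},$$
the capacities list the positive multiples of $a$ and of $b$ with repetitions. Two of them coincide exactly when the ellipsoid is *rational*, that is, when $a/b\in\mathbb Q$.

Matijević [Mat25] calls $K$ *generalized Zoll* if $\operatorname{ind}_{\rm FR}(\operatorname{Sys}(\partial K))\ge n$. He characterizes this property by the equality of the first and the $n$-th capacity, and deduces that it holds whenever $\operatorname{int}K$ is symplectomorphic to an open ball. He asks whether there are exotic generalized Zoll bodies [Mat25, Question 5].

For smooth, strongly convex bodies in $\mathbb R^4$ the situation is understood. By Ginzburg, Gürel and Mazzucchelli [GGM21], together with [Mat24], an equality $c_k=c_{k+1}$ forces the Reeb flow to be periodic. The classification of periodic Reeb flows [ABHS18, CM20] then shows that $K$ is a symplectic ellipsoid. Non-smooth bodies have been identified with balls or ellipsoids by explicit constructions, for instance for certain Lagrangian products [LMS13, Rud22] and for $2$-products [BM25].

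The smooth argument does not pass to limits. The equality $c_k=c_{k+1}$ need not survive smoothing, and on a non-smooth boundary characteristics can branch. The polydisc $P(1,1)$ shows that new phenomena occur. Its boundary is covered by systoles and it has the ECH capacities of $E(1,2)$, yet it is not a symplectic ellipsoid. Our main result is that the Gutt–Hutchings capacities nevertheless recognize rational ellipsoids among all convex bodies in $\mathbb R^4$.

**Theorem 1.1.** *Let $K\subset\mathbb R^4$ be a convex body. Then $c_k(K)=c_{k+1}(K)$ for some $k$ if and only if $\operatorname{int}K$ is symplectomorphic to the interior of a rational ellipsoid.*

The next theorem contains the converse of [Mat25, Corollary 1.8] in dimension four. The index may be taken over $\mathbb Z_2$, as in [Mat25], or over any other field.

**Theorem 1.2.** *A convex body $K\subset\mathbb R^4$ is generalized Zoll if and only if $\operatorname{int}K$ is symplectomorphic to an open ball.*

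Thus there are no exotic generalized Zoll bodies in $\mathbb R^4$, and all their capacities are those of a ball. In this dimension, this answers Question 4 and the first part of Question 5 of [Mat25].

**Regular characteristics and essential families**

We call a characteristic $x:\mathbb R\to\mathbb R^{2n}$ *regular* if every characteristic that agrees with $x$ at one time agrees with it at all times. Up to time shifts, no other characteristic meets a regular one. Let $m$ be the Liouville probability measure on $\partial K$, given by $m(A)=\operatorname{Vol}([0,1]\cdot A)/\operatorname{Vol}(K)$.

**Theorem 1.3.** *For every convex body $K\subset\mathbb R^{2n}$, $m$-almost every point of $\partial K$ lies on a regular characteristic. The resulting almost everywhere defined flow $\varphi^t$ preserves $m$.*

Ambrosio's theory of $BV$ vector fields [Amb04] provides a unique measure-preserving flow. We need the stronger statement that its trajectories are the only ones through almost every point. For general Hamiltonian vector fields of Sobolev class this is false [GS21].

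**Definition 1.4.** A compact $S^1$-invariant set $Z\subset\operatorname{Char}_T(\partial K)$ is an *essential family of period $T$* if, over some field, $\operatorname{ev}^*:H^{2n-1}(\partial K)\to H^{2n-1}(Z)$ is non-zero.

An essential family covers $\partial K$. In Proposition 3.1.1 we show that the systoles of a generalized Zoll body form an essential family. Hence, in every dimension, almost every characteristic of such a body is a systole. Theorems 1.1 and 1.2 follow from a dynamical criterion.

**Theorem 1.5.** *Suppose that the boundary of a convex body $K\subset\mathbb R^4$ carries an essential family of period $T$. Then $\operatorname{int}K$ is symplectomorphic to the interior of $E=E(T/p_1,T/p_2)$ for some $p_1,p_2\in\mathbb N$. Moreover, for each $\varepsilon\in(0,1)$ there is a symplectomorphism $\Phi$ of $\mathbb R^4$ with*
$$(1-\varepsilon)K\subset\Phi(E)\subset(1+\varepsilon)K.$$

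Chaidez and Hutchings [CH21] call a polytope in $\mathbb R^4$ *combinatorially Zoll* if an open dense subset of its boundary is covered by piecewise linear systoles avoiding Lagrangian $2$-faces. They ask whether its interior must be a symplectic ball. The cube $[0,1]^4$ shows that some restriction is needed, and it suffices to exclude Lagrangian faces.

**Corollary 1.6.** *The interior of a combinatorially Zoll polytope in $\mathbb R^4$ without Lagrangian $2$-faces is symplectomorphic to an open ball.*

To prove Theorem 1.5, we pick many closed characteristics at random and concentrate the flux of $\omega|_{\partial K}$ in disjoint tubes around them. This changes a primitive of $\omega|_{\partial K}$ by a $C^0$-small amount. The essential family forces the group of the resulting link to have non-trivial center, which yields a smooth circle action preserving the new primitive. Gray's argument then compares $K$ with an ellipsoid.

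The relation between action and linking that underlies this construction goes back to Arnold; see [BHS21] for Reeb flows. The passage from a center to a Seifert fibration is in the spirit of Burde and Murasugi [BuM70]. Surfaces of section were used to construct symplectic embeddings by Edtmair [Edt24].

Three problems are not settled here.

**Question 1.** Is every generalized Zoll convex body in $\mathbb R^{2n}$, $n\ge3$, a symplectic ball?

**Question 2.** Can the domains $\Phi(E)$ in Theorem 1.5 be chosen convex?

**Question 3.** If a convex body $K\subset\mathbb R^4$ satisfies $\inf_k(c_{k+1}(K)-c_k(K))=0$, is its interior a symplectic ellipsoid?

## 2 The characteristic flow of a convex body

### 2.1 Almost everywhere uniqueness

The Hessian $D^2f$ of a convex function is a positive semidefinite matrix-valued measure. We write $\Delta f$ for its trace.

**Lemma 2.1.1.** *If $f:\mathbb R^d\to\mathbb R$ is convex, $|y-x|\le r$, $p\in\partial f(y)$ and $q\in\partial f(x)$, then*
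$$|p-q|\le C_d\,r^{1-d}\,\Delta f(B_{2r}(x)).$$

*Proof.* Two applications of the Poincaré inequality give an affine function $l$ with
$$\int_{B_{2r}(x)}|f-l|\le Cr^2\Delta f(B_{2r}(x)).$$
The Lipschitz constant of the convex function $f-l$ on $B_{3r/2}(x)$ is at most $Cr^{-d-1}$ times this integral [EG15, Section 6.3]. ∎

The use of Alberti's theorem together with anisotropic norms in the next proof is borrowed from [Amb04]. Lemma 2.1.1 lets us control all competing trajectories at once.

*Proof of Theorem 1.3.*

**Claim (1):** *There is a shift-invariant measure $\Pi$ on the characteristics $\mathbb R\to K$ whose marginal at each time is Lebesgue measure on $K$.*

Let $H_i$ be mollifications of $H$. Push Lebesgue measure on $\{H_i\le1\}$ to path space by the Hamiltonian flow of $H_i$. These measures are shift-invariant and supported on uniformly bounded, uniformly Lipschitz paths. So a subsequence has a weak limit $\Pi$, with the required marginals. An orbit $x_i$ of $H_i$ satisfies
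$$H_i(y)\ge H_i(x_i)+\langle-J\dot x_i,y-x_i\rangle\quad\text{for all }y.$$
After integration against a non-negative function of $t$, this passes to locally uniform limits. Hence $\Pi$ is supported on characteristics.

**Claim (2):** *For every $\varepsilon>0$ there are a smooth field $P$ of symmetric positive definite symplectic matrices, a constant $M$, and a positive measure $\sigma$ of mass less than $\varepsilon$, such that $\operatorname{tr}(P\,D^2H)\le M\,dx+\sigma$ on $2K$.*

By Alberti's rank-one theorem [Alb93], the singular part of $D^2H$ is $\nu\otimes\nu\,\sigma_s$, where $\nu$ is a Borel field of unit vectors and $\sigma_s\ge0$. For $\eta>0$ put
$$S=(\log\eta)(\nu\otimes\nu-J\nu\otimes J\nu).$$
This is a bounded Borel map into the vector space of symmetric matrices anticommuting with $J$. Exponentials of such matrices are symplectic, and $\langle e^S\nu,\nu\rangle=\eta$. Take $\eta$ small, approximate $S$ boundedly and in $\sigma_s$-measure by a smooth map $S'$ into the same space, and put $P=e^{S'}$. The singular part of $\operatorname{tr}(P\,D^2H)$ then has mass less than $\varepsilon/2$ on $2K$. Truncating the density of the absolutely continuous part at a large level $M$ proves the claim.

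**Claim (3):** *$\Pi$-almost every characteristic is regular.*

Put $|\xi|_x=|P(x)^{-1/2}\xi|$ and
$$b_r(x)=r^{-2n}\sigma\big(\{y:|y-x|_x<2r\}\big).$$
Below, $C$ depends only on $n$, while $C'$ may depend on $K$, $P$ and $M$. Let $r$ be so small that, for $x\in K$ and $|y-x|_x<2r$, we have $y\in 2K$ and $\frac12P(x)\le P(y)\le2P(x)$. Since $\det P=1$, Fubini's theorem gives
$$\int_Kb_r\,dx\le C\varepsilon.\tag{2.1}$$
As $P(x)^{1/2}$ is symmetric and symplectic, $|J\xi|_x=|P(x)^{1/2}\xi|$. Lemma 2.1.1, applied to $w\mapsto H(x+P(x)^{1/2}w)$, therefore gives
$$|J(p-q)|_x\le r\big(C'+Cb_r(x)\big)\tag{2.2}$$
whenever $|y-x|_x\le r$, $p\in\partial H(y)$ and $q\in\partial H(x)$.

Suppose that a characteristic $y$ agrees with $x$ at one time in $[-L,L]$ and differs from it at another. Put $\rho(t)=|y(t)-x(t)|_{x(t)}$. For all large $k$ there is an interval $I_k\subset[-L,L]$ on which $\rho$ stays in $[2^{-k-1},2^{-k}]$ and runs from one end of this range to the other. These intervals have disjoint interiors, so $|I_k|\to0$. Integrating the bound on $|\dot\rho|$ given by (2.2), with $r=2^{-k}$, we get
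$$\tfrac12\le C'|I_k|+C\int_{-L}^Lb_{2^{-k}}(x(t))\,dt.$$
So the lower limit of these integrals is at least $1/(2C)$. By Fatou's lemma and (2.1), such paths $x$ lie in a set of $\Pi$-measure at most $CL\varepsilon$. Since $\varepsilon$ and $L$ are arbitrary, the claim follows.

Thus almost every point of $K$ lies on a regular characteristic, and the resulting flow preserves volume by Claim (1). Dilations preserve regular characteristics, so the same holds on $\partial K$ for the measure $m$. ∎

A closed regular characteristic is an iterate of an embedded loop. We call the number of iterations its *multiplicity*.

### 2.2 Random closed characteristics

For the rest of this section $n=2$. We identify $\partial K$ with the unit sphere $S^3$ by radial projection, which is bi-Lipschitz, and orient $S^3$ by $\lambda\wedge d\lambda$. Then $\lambda|_{\partial K}$ becomes the Lipschitz form $\alpha_K=\lambda/H$. The field $J\nabla H$ becomes a bounded, almost everywhere defined vector field $R$, with $\alpha_K(R)=1$ and $\iota_Rd\alpha_K=0$. Hence, for every integrable $1$-form $\zeta$,
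$$\int_{S^3}\zeta\wedge d\alpha_K=V\int\zeta(R)\,dm,\qquad V=2\operatorname{Vol}(K).\tag{2.3}$$
By invariance of $m$, almost every characteristic has velocity $R$ at almost all times.

We identify a $2$-form $\tau$ with the current $\zeta\mapsto\int\zeta\wedge\tau$, and write $[\gamma]$ for integration over a loop $\gamma$. Let $Q=d^*\Delta^{-1}$, where $\Delta$ is the Hodge Laplacian on $2$-forms of the round sphere. Then $dQ\tau=\tau$ for closed $\tau$. The operator $Q$ maps measures to $L^1$. It also maps $L^4$ to $W^{1,4}$, and therefore compactly to $C^0$.

**Lemma 2.2.1.** *Suppose that $m$-almost every characteristic is $T$-periodic, and let $\mu$ be the law of the characteristic starting at an $m$-random point. If $\gamma,\delta$ are independent with law $\mu$, then the probability that their images come within distance $r$ is at most $Cr^2$.*

*Proof.* We work on $\partial K\subset\mathbb R^4$ and may assume that $r$ is small. Let $\chi$ be $1$-Lipschitz, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Put
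$$g_s(t)=\chi\big(|\gamma(t)-\delta(t+s)|/r\big).$$
If the images come within distance $r$, then $\max_tg_s=1$ for all $s$ in an interval of length $r/C$. In that case
$$\frac rC\le\int_0^T\!\!\int_0^T\Big(\frac{g_s}T+|\dot g_s|\Big)dt\,ds.$$
The pair $(\gamma(t),\delta(t+s))$ has law $m\otimes m$, and balls of radius $r$ have $m$-measure at most $Cr^3$. Taking expectations and using Lemma 2.1.1, we bound the probability by
$$\frac Cr\iint_{|x-y|\le3r}\Big(1+\frac{|\nabla H(x)-\nabla H(y)|}r\Big)dm\,dm\le Cr^2\Big(1+r^{-4}\int\Delta H(B_{6r}(x))\,dm(x)\Big).$$
By Fubini's theorem, the last integral is at most $Cr^3\Delta H(\{|H-1|\le Cr\})$. This is $O(r^4)$, because homogeneity gives $\Delta H(\{H\le t\})=t^2\Delta H(K)$. ∎

### 2.3 Tubes around closed characteristics

A vector $v\in TS^3$ is *$\kappa$-transverse* if $\lambda(v)\ge\kappa$ and $|v|\le1/\kappa$. The velocities of all characteristics on $\partial K$ are $\kappa$-transverse for some $\kappa>0$ depending on $K$. Let $\mathbb T=\mathbb R/\mathbb Z$, and let $D_r\subset\mathbb C$ be the closed disc of radius $r$.

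**Lemma 2.3.1.** *Let $\mathcal G$ be a $C^0$-compact set of embedded Lipschitz loops $\mathbb T\to S^3$ with $\kappa$-transverse velocities. There are $r_0=r_0(\mathcal G)>0$ and $C=C(\kappa)$ with the following property. For $g\in\mathcal G$ and $0<r\le r_0$ there is a smooth orientation-preserving embedding $F:\mathbb T\times D_r\to S^3$ such that:*

1. *$|dF|\le C$, $|dF^{-1}|\le C$, $\lambda(\partial_sF)\ge\kappa/2$, and $|F(s,w)-g(s)|\le Cr$.*
2. *In the coordinates $(s,w)$, the image of $g$ is the graph of a continuous function $\mathbb T\to\operatorname{int}D_r$.*
3. *The framing number $\operatorname{lk}(F(\cdot,0),F(\cdot,r))$ is bounded independently of $g$ and $r$.*

*Proof.* Mollify $g$ at a scale much smaller than $r$ and project to $S^3$. This gives a smooth loop $c$ with $\frac34\kappa$-transverse velocity. Let $\mathbf j(z_1,z_2)=(-\bar z_2,\bar z_1)$, so that $\ker\lambda|_{T_xS^3}=\mathbb C\,\mathbf jx$. For $|w|\le r_0$ set
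$$F(s,w)=\frac{c(s)+w\,\mathbf jc(s)}{\sqrt{1+|w|^2}}.$$
For small $r_0$ this is an orientation-preserving local diffeomorphism satisfying (1). For fixed $s$ it parametrizes a neighbourhood of $c(s)$ in $\{y\in S^3:\omega(c(s),y)=0\}$.

The function $s\mapsto\omega(c(s),y)$ has derivative at most $-\kappa$ as long as $c(s)$ is close to $y$. If $F(s,w)=F(s',w')=y$, then $g(s)$ is close to $g(s')$. Since $\mathcal G$ is a compact set of embedded loops, $s$ is close to $s'$, and monotonicity gives $s=s'$. So $F$ is an embedding.

The intermediate value theorem, applied to the same function, shows that the tube of any radius $r'\le r_0$ contains the $r'/C$-neighbourhood of $c$. In particular $g$ lies inside the tube of radius $r$. Along $g$ we have $\dot s=-\omega(c,\dot g)/\omega(c',g)>0$, and $s$ winds once. This proves (2).

The framing number can be computed from $F(\cdot,0)$ and $F(\cdot,r_0)$. These loops have bounded length and are at distance at least $r_0/C$, so the Gauss integral gives (3). ∎

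## 3 Essential families from coinciding capacities

Let $H^*$ be the Fenchel conjugate of $H$. On the space $H^1_0$ of zero-mean $H^1$ loops $\mathbb T\to\mathbb R^{2n}$, consider Clarke's dual functional
$$\Psi_K(x)=\int_{\mathbb T}H^*(-J\dot x)\,dt,\qquad x\in\Lambda=\{\mathcal A=1\}.$$
By [Mat24, Theorem A], with rational coefficients,
$$c_k(K)=\inf\{L:\operatorname{ind}_{\rm FR}(\{\Psi_K<L\})\ge k\}.\tag{3.1}$$
In particular $\min\Psi_K=c_1(K)$. We also use the Gysin sequence
$$\cdots\to H^i_{S^1}(X)\xrightarrow{\pi^*}H^i(X)\xrightarrow{\pi_*}H^{i-1}_{S^1}(X)\xrightarrow{\smile e}H^{i+1}_{S^1}(X)\to\cdots$$
and its version for pairs. For $a\in H^1(X)$, the class $\pi_*a$ is the locally constant function that evaluates $a$ on orbits.

### 3.1 Generalized Zoll convex bodies

Normalize $c_1(K)=1$. After rescaling time, the identity $\min\Psi_K=1$ gives, for every Lipschitz loop $y$ of period $\sigma$,
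$$H^*(-J\dot y)\le1\ \text{ a.e.}\quad\Longrightarrow\quad\mathcal A(y)\le\sigma^2.\tag{3.2}$$
Characteristics on $\partial K$ satisfy $H^*(-J\dot\gamma)=1$. We test (3.2) on rearrangements of systoles, as Haim-Kislev does for polytopes in [HK19]. The computation in Claim (2) below is the one familiar from the Radó–Kneser–Choquet theorem.

**Proposition 3.1.1.** *If $K\subset\mathbb R^{2n}$ is generalized Zoll over some field, then $\operatorname{Sys}(\partial K)$ is an essential family.*

*Proof.* For a systole $\gamma$ put $v(t)=\gamma(t)-\gamma(t+\frac12)$.

**Claim (1):** *The curve $v$ never vanishes. The function $\omega(v(s),v(t))$ is non-negative for $0\le t-s\le\frac12$, and it is not identically zero.*

If $v(t)=0$, then $\gamma$ splits into two loops of period $\frac12$, and (3.2) gives $1\le\frac14+\frac14$.

Next, interchange two consecutive arcs of $\gamma$, with chords $u_1$ and $u_2$, by translating them. The new loop has action $1-\omega(u_1,u_2)$, so $\omega(u_1,u_2)\ge0$ by (3.2). Let $x_1,\dots,x_4$ be the values of $\gamma$ at $s,t,s+\frac12,t+\frac12$. Then
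$$\omega(v(s),v(t))=\omega(x_2-x_1,x_3-x_2)+\omega(x_4-x_3,x_1-x_4)\ge0.$$

Finally, $y(t)=\frac12(\gamma(t)+\gamma(t+\frac12))$ has period $\frac12$, and $H^*(-J\dot y)\le1$ by convexity. Its action over $[0,1]$ is therefore at most $\frac12$. Over $[0,1]$ we have $1=\mathcal A(\gamma)=\mathcal A(y)+\frac14\mathcal A(v)$. So $\mathcal A(v)>0$, which proves the last assertion.

**Claim (2):** *The map $f(\gamma)=\int_0^1e^{-2\pi Jt}\gamma(t)\,dt$ is homotopic to $\operatorname{ev}$ in $\mathbb R^{2n}\setminus\{0\}$.*

We have $f=a-Jb$, where $a=\int_0^{1/2}\cos(2\pi t)v\,dt$ and $b=\int_0^{1/2}\sin(2\pi t)v\,dt$. By Claim (1), $\omega(v(0),b)\ge0$ and
$$\omega(a,b)=\iint_{0<s<t<1/2}\sin(2\pi(t-s))\,\omega(v(s),v(t))\,ds\,dt>0.$$
Join $f$ to $a$, then to $v(0)$, then to $\gamma(0)$ by segments. On the first two segments $\omega(\cdot,b)$ is positive, except possibly at $v(0)$, which is non-zero. The third segment avoids $0$ because $\gamma(0)$ and $\gamma(\frac12)$ are distinct points of $\partial K$. This proves the claim.

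The map $\hat f=f/|f|$ is equivariant for a Hopf action on $S^{2n-1}$. The generator $u\in H^{2n-1}(S^{2n-1})$ satisfies $\pi_*u=\pm e^{n-1}$. By naturality, $\pi_*\hat f^*u=\pm e^{n-1}$, which is non-zero by hypothesis. Hence $\operatorname{ev}^*u=\hat f^*u\ne0$. ∎

### 3.2 Higher capacities

In this subsection the coefficients are rational. The first lemma is a non-smooth version of the Lusternik–Schnirelmann argument of [EH87].

**Lemma 3.2.1.** *If $c_k(K)=c_{k+1}(K)=T$, then $e\ne0$ on $\operatorname{Char}_T(\partial K)$.*

*Proof.* Let $\mathcal C\subset\Lambda$ be the image of $\operatorname{Char}_T(\partial K)$ under the map that rescales the period to $1$, subtracts the mean and divides by $\sqrt T$. This map is equivariant and has compact convex fibers [Mat25, Remark 3.1.4]. By the Vietoris–Begle theorem it preserves the index in the uniform topology, exactly as in [Mat25, Proposition 2.2.4].

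Suppose that $\operatorname{ind}_{\rm FR}(\mathcal C)\le1$, where $\mathcal C$ may be empty. Let $D(x)$ be the uniform distance from $x$ to $\mathcal C$. By continuity of the index, $\{D<3\rho\}$ has index at most $1$ for some $\rho>0$. Choose smooth strongly convex bodies $K_i\to K$, and write $H_i$ and $\Psi_i$ for their Hamiltonians and dual functionals. Each $\Psi_i$ has a locally Lipschitz gradient.

We claim that for some $\delta>0$ and all large $i$,
$$\|\nabla\Psi_i(x)\|\ge\delta\qquad\text{if }|\Psi_i(x)-T|\le\delta\text{ and }D(x)\ge\rho.\tag{3.3}$$
Otherwise, along a subsequence, there are $x_i\in\Lambda$ with $D(x_i)\ge\rho$, $\Psi_i(x_i)\to T$ and $\nabla\Psi_i(x_i)\to0$. They are bounded in $H^1$, so we may assume that they converge weakly and uniformly to some $x\in\Lambda$. There are Lagrange multipliers $T_i$ and constant vectors $b_i$ with
$$y_i:=\nabla H_i^*(-J\dot x_i)=T_ix_i+b_i+o(1)\quad\text{in }L^2.$$
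Pairing with $-J\dot x_i$ shows that $T_i\to T$. The $b_i$ are then bounded, so we may assume that $y_i\to y=Tx+b$ strongly in $L^2$. The relation $-J\dot x_i=\nabla H_i(y_i)$, written as a subgradient inequality, passes to the limit and gives $\dot y\in TJ\partial H(y)$. Since $\mathcal A(y)=T^2$, we have $H(y)=T$. So $x\in\mathcal C$, contradicting $D(x)\ge\rho$.

Fix $0<\varepsilon<\min(\delta,\delta\rho/2)$. The norm $\|\dot x\|_{L^2}$ dominates the uniform norm on $H^1_0$. So by (3.3), the negative gradient flow carries $\{\Psi_i<T+\varepsilon\}\cap\{D>2\rho\}$ into $\{\Psi_i<T-\varepsilon\}$ within a fixed time. For large $i$ the latter set has index at most $k-1$, because $c_k(K_i)\to T$. By monotonicity and subadditivity, $\{\Psi_i<T+\varepsilon\}$ has index at most $k$. Then (3.1) gives $c_{k+1}(K_i)\ge T+\varepsilon$, contradicting $c_{k+1}(K_i)\to T$. ∎

In the smooth case one would now use the injectivity of $\operatorname{ev}$. We use linking with the Liouville measure instead.

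**Proposition 3.2.2.** *If $K\subset\mathbb R^4$ and $c_k(K)=c_{k+1}(K)=T$, then $\partial K$ carries an essential family of period $T$.*

*Proof.* By Lemma 3.2.1, continuity of the index and Zorn's lemma, there is a minimal compact invariant set $Z\subset\operatorname{Char}_T(\partial K)$ on which $e\ne0$. By the Gysin sequence,
$$\text{there is no }a\in H^1(Z)\text{ for which }\pi_*a\text{ is a non-zero constant.}\tag{3.4}$$

**Claim (1):** *The space $Z$ is connected, and so is $Z\setminus O$ for every $S^1$-orbit $O\subset Z$.*

Otherwise $Z$ is the union of two proper compact invariant subsets whose intersection is empty or equal to $O$. The class $e$ vanishes on both by minimality. Since $H^1_{S^1}(O)=0$, the Mayer–Vietoris sequence gives $e=0$ on $Z$, a contradiction.

**Claim (2):** *For $\gamma\in Z$ there is a regular $\delta\in Z$, disjoint from $\gamma$, with $\operatorname{lk}(\delta,\gamma)\ne0$.*

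Put $X=\operatorname{ev}(Z)$ and $\zeta=Q[\gamma]$. The form $\zeta$ is integrable. Away from $\gamma$ it is smooth and closed, and its periods are the linking numbers with $\gamma$. Mollifying $\alpha_K$ and using (2.3), we get
$$V\int\zeta(R)\,dm=\int\zeta\wedge d\alpha_K=\int_\gamma\alpha_K=T.$$

Linking with a loop in $S^3\setminus X$ defines a class in $H^1(X)$. By (3.4) and the connectedness of $Z$, this class vanishes on $\gamma$. So $\zeta=df$ on $S^3\setminus X$ for some function $f$. A regular characteristic starting outside $X$ stays outside $X$. Therefore
$$\int_{S^3\setminus X}\zeta(R)\,dm=\int_{S^3\setminus X}(f\circ\varphi^1-f)\,dm=0.$$
For the last equality, truncate $f$ at $\pm M$ and let $M\to\infty$, using dominated convergence with the integrable bound $|f\circ\varphi^1-f|$.

Hence $\int_X\zeta(R)\,dm>0$. Almost every point of $X$ is the initial point of a regular loop $\delta\in Z$ disjoint from $\gamma$. By invariance of $m$, the integral of $\operatorname{lk}(\delta,\gamma)$ over $X$ is positive. The claim follows.

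**Claim (3):** *The family $Z$ is essential.*

Let $\delta$ be as in Claim (2), with multiplicity $q$, image $\Gamma\subset S^3$ and $S^1$-orbit $O\subset Z$. Since $\delta$ is regular, $\operatorname{ev}^{-1}(\Gamma)=O$. Let $a\in H^1(Z\setminus O)$ be the pull-back of the linking class of $\Gamma$. By Claims (1) and (2), $\pi_*a$ is a non-zero constant. The coboundary $\partial a\in H^2(Z,Z\setminus O)$ satisfies $\pi_*\partial a=\pm\partial\pi_*a=0$. Hence
$$\partial a=\pi^*t\quad\text{for some }t\in H^2_{S^1}(Z,Z\setminus O).$$

By Lemma 2.3.1, $\Gamma$ is a graph in a solid torus. The generator $u\in H^3(S^3)$ is the image of the product of the longitudinal class of this solid torus with the Thom class of $\Gamma$. The Thom class pulls back to $\partial a$, and all loops near $O$ wind $q$ times around the solid torus. Excision and the projection formula therefore give
$$\pi_*\operatorname{ev}^*u=\pm q\,\bar t,$$
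where $\bar t$ is the image of $t$ in $H^2_{S^1}(Z)$.

Suppose that $\operatorname{ev}^*u=0$. Then $\bar t=0$, so $t=\partial b$ for some $b\in H^1_{S^1}(Z\setminus O)$. The class $a-\pi^*b$ has zero coboundary and extends to $a'\in H^1(Z)$. The function $\pi_*a'$ is constant and agrees with $\pi_*a\ne0$ on $Z\setminus O$. This contradicts (3.4). ∎

## 4 From essential families to ellipsoids

Throughout this section, $K\subset\mathbb R^4$ and $Z$ is an essential family of period $T$. Since $\operatorname{ev}(Z)=\partial K$, every regular characteristic on $\partial K$ belongs to $Z$. So the measure $\mu$ of Lemma 2.2.1 is carried by the regular loops of $Z$, and (2.3) becomes
$$d\alpha_K=\frac VT\int_Z[\gamma]\,d\mu(\gamma).\tag{4.1}$$

### 4.1 The link group

**Lemma 4.1.1.** *Let $L$ be the union of the images of finitely many regular loops of $Z$. There is a central element $z\in\pi_1(S^3\setminus L)$ that is represented by every regular loop of $Z$ outside $L$.*

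*Proof.* Put $\Omega=S^3\setminus L$ and consider the covering space
$$\widehat\Omega=\{(x,g):x\in\Omega,\ g\in\pi_1(\Omega,x)\}\to\Omega.$$
Its components correspond to conjugacy classes, and the one-sheeted components correspond to central elements. By regularity of $L$, a loop of $Z$ starting in $\Omega$ stays in $\Omega$. Assigning to it its initial point and its homotopy class gives a continuous proper lift $\widehat{\operatorname{ev}}:\operatorname{ev}^{-1}(\Omega)\to\widehat\Omega$. This induces
$$H^3_c(\widehat\Omega)\to H^3_c(\operatorname{ev}^{-1}(\Omega))\to H^3(Z).\tag{4.2}$$

Let $\gamma$ be a regular loop in $\Omega$, let $x=\gamma(0)$, and let $\widehat\Omega_0$ be the component containing $\widehat{\operatorname{ev}}(\gamma)$. We have $\operatorname{ev}^{-1}(x)=\{\gamma\}$. By compactness, for a small ball $U$ around $x$, the lift maps $\operatorname{ev}^{-1}(U)$ into a single sheet over $U$. The generators of $H^3(S^3)$ and of $H^3_c(\widehat\Omega_0)$ can be supported in $U$ and in this sheet, respectively. So (4.2) maps the generator of $H_c^3(\widehat\Omega_0)$ to $\operatorname{ev}^*u\ne0$.

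The latter generator can be supported in any small ball of $\widehat\Omega_0$, and the image of $\widehat{\operatorname{ev}}$ is closed. Hence this image contains $\widehat\Omega_0$. Over a point of a regular loop, the image consists of one point. Thus $\widehat\Omega_0$ is one-sheeted and contains the class of every regular loop in $\Omega$. ∎

Taking $L$ to be the image of one regular loop $\delta$, we see that $\operatorname{lk}(\gamma,\delta)$ does not depend on the regular loop $\gamma$ disjoint from $\delta$. By symmetry, there is one integer $\ell$ such that
$$\operatorname{lk}(\gamma,\delta)=\ell\quad\text{for all disjoint regular }\gamma,\delta\in Z.\tag{4.3}$$

### 4.2 Concentrating the flux

In the tubes of Lemma 2.3.1 we write $w=\rho e^{i\phi}$.

**Proposition 4.2.1.** *There is a constant $C$ such that for every $\varepsilon>0$ one can find*

- *a smooth convex body $K'$ with $|H_{K'}-H|\le\varepsilon$ on $S^3$, for which the Reeb field of $\alpha=\alpha_{K'}$ has norm at most $C$;*
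- *a smooth $1$-form $\beta$ with $\|\beta-\alpha\|_\infty\le\varepsilon$;*
- *at least three regular loops $\gamma_j\in Z$, of multiplicities $q_j$, lying in disjoint tubes $\mathcal N_j$ as in Lemma 2.3.1;*
- *vector fields $Y_j=\partial_s+2\pi\vartheta_j\partial_\phi$ on $\mathcal N_j$ that are $C^{-1}$-transverse and have $q_j\vartheta_j\in\mathbb Z$,*

*with the following properties.*

1. *The form $d\beta$ is supported in the interiors of the tubes. On $\mathcal N_j$ it is a non-negative, not identically zero multiple of $\iota_{Y_j}(\alpha\wedge d\alpha)$.*
2. *The $q_j$-periodic orbits of $Y_j$ on $\partial\mathcal N_j$ represent the central element $z$ for the link formed by the $\gamma_j$.*
3. *The integral of $\beta$ over these orbits differs from $T$ by at most $C\varepsilon$.*

*Proof.* Fix a small $\eta>0$. Constants denoted by $C$ depend only on $K$ and $T$.

**Choice of the loops.** The multiplicity is a Borel function on regular loops, bounded by $T/c_1(K)$. By Lusin's theorem there is a compact set $Z'$ of regular loops, with $\mu(Z')\ge1-\eta^2$, on which it is continuous. The underlying embedded loops, rescaled to period $1$, form a set $\mathcal G$ as in Lemma 2.3.1, with $\kappa$ independent of $\eta$.

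Draw $\gamma_1,\gamma_2,\dots$ independently with law $\mu$. For large $N$ put $r=\eta N^{-1/2}$. Discard an index $j\le N$ if $\gamma_j\notin Z'$, or if $\gamma_j$ comes within distance $C_1r$ of another $\gamma_i$ with $i\le N$. Here $C_1=C_1(\kappa)$ is chosen so that the tubes of radius $r$ around the remaining loops are disjoint. By Lemma 2.2.1, the expected proportion of discarded indices is at most
$$\eta^2+CNr^2\le C\eta^2.$$

Almost surely, the empirical measures of $\gamma_1,\dots,\gamma_N$ converge weakly to $\mu$. By Fatou's lemma we can fix such a sample, and a subsequence of values of $N$, along which the discarded proportion is at most $C\eta^2$. Along a further subsequence, the measures assigning mass $1/N$ to each retained loop converge to a measure $\mu'$ with
$$\mu'\le\mu,\qquad\mu'(Z)\ge1-C\eta^2.\tag{4.4}$$

**The vector fields.** Let $f_j$ be the framing number of the tube $\mathcal N_j$ around a retained loop, and put
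$$\vartheta_j=\ell/q_j^2-f_j.$$
By (4.3), $\ell/q_j$ is the linking number of any other regular loop with the embedded loop underlying $\gamma_j$. So $q_j\vartheta_j\in\mathbb Z$. The $q_j$-periodic orbits of $Y_j$ on $\partial\mathcal N_j$ wind $q_j$ times around the tube and link its core $\ell/q_j$ times.

Choose points on other regular loops converging to $\gamma_j(0)$. The loops starting there converge uniformly to $\gamma_j$, by compactness of $Z$ and regularity of $\gamma_j$. Eventually they lie in $\mathcal N_j$, wind $q_j$ times, and have linking number $\ell/q_j$ with the image of $\gamma_j$. As this image is a graph, its complement in $\mathcal N_j$ deformation retracts to $\partial\mathcal N_j$. This proves (2).

For fixed $\eta$, the numbers $\vartheta_j$ are bounded independently of $N$, while $|\partial_\phi F|\le Cr$. So for large $N$ the fields $Y_j$ are $C^{-1}$-transverse.

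**The form $\beta$.** Fix a smooth radial function $\chi\ge0$ of integral $1$, compactly supported in the open unit disc. On $\mathcal N_j$ define the smooth closed form
$$\tau_j=r^{-2}\chi(w/r)\,\rho\,d\rho\wedge(d\phi-2\pi\vartheta_j\,ds)=r^{-2}\chi(w/r)\,\iota_{Y_j}(ds\wedge\rho\,d\rho\wedge d\phi).$$
Summing over the retained indices, put
$$\tau^N=\frac V{TN}\sum_jq_j\tau_j.$$
Since the tubes are disjoint, $\|\tau^N\|_\infty\le C/(Nr^2)=C\eta^{-2}$ for large $N$. For a fixed smooth $1$-form $\zeta$ we have $q_j\int\zeta\wedge\tau_j=\int_{\gamma_j}\zeta+o(1)$, uniformly in $j$. Therefore, weakly in $L^4$,
$$\tau^N\rightharpoonup\tau^\infty=\frac VT\int_Z[\gamma]\,d\mu'(\gamma).$$
By (4.1) and (4.4),
$$\Big|\int\zeta\wedge(d\alpha_K-\tau^\infty)\Big|\le C\int_Z\int_0^T|\zeta|(\gamma(t))\,dt\,d(\mu-\mu')\le C\min\big(\|\zeta\|_{L^1},\,\eta^2\|\zeta\|_\infty\big).$$
So $d\alpha_K-\tau^\infty$ has $L^\infty$-norm at most $C$ and $L^1$-norm at most $C\eta^2$. Its $L^4$-norm is thus at most $C\eta^{1/2}$.

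Choose smooth convex bodies $K_N\to K$ and put $\alpha_N=\alpha_{K_N}$. The functions $H_{K_N}$ are uniformly Lipschitz near $S^3$. So the Reeb fields of $\alpha_N$ are uniformly bounded, and $d\alpha_N\rightharpoonup d\alpha_K$ in $L^4$. Define
$$\beta_N=\alpha_N+Q(\tau^N-d\alpha_N).$$
This form is smooth and $d\beta_N=\tau^N$, which gives (1). Since $Q:L^4\to C^0$ is compact,
$$\lim_N\|\beta_N-\alpha_N\|_\infty=\|Q(\tau^\infty-d\alpha_K)\|_\infty\le C\eta^{1/2}.$$
Take $\eta$ small and then $N$ large.

Finally, the orbits in (2) have bounded length and are $Cr$-close to $\gamma_j$, up to an affine change of time. As $\alpha_K$ is Lipschitz, its integral over them is $T+O(r)$. This gives (3). ∎

### 4.3 The circle action

From now on $\varepsilon$ is so small that $\beta$ vanishes nowhere and $\beta(Y_j)\ge1/C$.

**Proposition 4.3.1.** *There is a smooth vector field $W$ on $S^3$ with $\beta(W)=1$ and $\iota_Wd\beta=0$, which equals $Y_j/\beta(Y_j)$ on $\mathcal N_j$. Its flow is periodic, with a period $T_\varepsilon$ satisfying $|T_\varepsilon-T|\le C\varepsilon$.*

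*Proof.* Let $M$ be the complement of the open tubes. It is a deformation retract of the link complement. On $M$ the form $\beta$ is closed. Its integral over a loop $c$ is $\frac V{TN}\sum_j\operatorname{lk}(c,\gamma_j)$, so its periods form a group $a\mathbb Z$ with $a>0$. Thus $\beta=a\,d\theta$ for a map $\theta:M\to\mathbb T$ that is onto on fundamental groups.

This map is a submersion on $M$, and also on $\partial M$ since $\beta(Y_j)>0$. So it is a fiber bundle with connected fiber $\Sigma$. The surface $\Sigma$ has at least three boundary components, so $\pi_1(\Sigma)$ is free and non-abelian. It follows that the boundary tori of $M$ are $\pi_1$-injective and that $\theta_*$ is injective on the center of $\pi_1(M)$.

**Claim (1):** *There is a vector field $W_1$ on $M$, tangent to $\partial M$, with periodic flow and $d\theta(W_1)=1$. The effective circle action it generates is free near $\partial M$.*

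The central element $z$ has $\theta_*z>0$. So the power of the monodromy with exponent $\theta_*z$ acts on $\pi_1(\Sigma)$ by an inner automorphism, and is therefore isotopic to the identity. Here isotopies need not fix the boundary pointwise. By Nielsen's realization theorem, a mapping class of finite order contains a periodic diffeomorphism; see [FM12, Chapters 7 and 8] for both facts. Let $W_1$ be the suspension of this diffeomorphism. An orientation-preserving periodic diffeomorphism of a connected surface that fixes a boundary point is the identity. This gives the last assertion.

**Claim (2):** *We can arrange that $W_1$ equals $W_0:=Y_j/d\theta(Y_j)$ near each $\partial\mathcal N_j$.*

Here $Y_j$ is extended slightly beyond the tube by the same formula. The class of a free orbit of $W_1$ is central and has positive image under $\theta_*$. So it has a common positive power with $z$. By $\pi_1$-injectivity and Proposition 4.2.1(2), the simple orbits of $W_0$ and $W_1$ on $\partial\mathcal N_j$ represent the same primitive homology class of this torus.

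Near the torus, the orbits of $W_i$ are the fibers of a submersion $(h_i,\rho_i)$ to $\mathbb T\times[0,\infty)$, where $\rho_i$ defines the boundary. We may choose $h_0$ and $h_1$ homotopic. The forms $d\theta\wedge dh_i$ on the torus vanish nowhere and have the same integral, so they have the same sign. Hence the linear interpolations $(h_\sigma,\rho_\sigma)$ satisfy $d\theta\wedge dh_\sigma\wedge d\rho_\sigma\ne0$ near the torus. Define $X_\sigma$ there by
$$d\theta(X_\sigma)=0,\qquad dh_\sigma(X_\sigma)=-\partial_\sigma h_\sigma,\qquad d\rho_\sigma(X_\sigma)=-\partial_\sigma\rho_\sigma.$$
This field is tangent to the boundary. After a cut-off, its time-one map is a diffeomorphism of $M$ that preserves $\theta$ and carries $W_0$ to $W_1$ near the boundary. Pulling back $W_1$ proves the claim.

Put $W=W_1/a$ on $M$ and $W=Y_j/\beta(Y_j)$ on $\mathcal N_j$. This field is smooth, $\beta(W)=1$, and $\iota_Wd\beta=0$. All orbits in the tubes are closed. By Stokes' theorem, those off the core have the same minimal period as those on the boundary, and this is also a period of the core. So the flow of $W$ is periodic, and every period of a boundary orbit is a period of the flow. Proposition 4.2.1(3) provides $T_\varepsilon$. ∎

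### 4.4 Proofs of the main theorems

For contact forms $\alpha_0,\alpha_1$ on $S^3$, let $d(\alpha_0,\alpha_1)$ be the infimum of $\|g\|_\infty$ over all diffeomorphisms $\psi$ and functions $g$ with $\psi^*\alpha_1=e^g\alpha_0$. This is a version of the contact Banach–Mazur pseudo-distance; compare [ABE23]. The following quantitative form of Gray's theorem is special to dimension three.

**Lemma 4.4.1.** *Let $\alpha_0,\alpha_1$ be positive contact forms on $S^3$ with Reeb fields $R_0,R_1$. If $|(\alpha_1-\alpha_0)(R_i)|\le\varepsilon<1$ for $i=0,1$, then $d(\alpha_0,\alpha_1)\le\varepsilon/(1-\varepsilon)$.*

*Proof.* Put $\alpha_s=(1-s)\alpha_0+s\alpha_1$ and $\Omega_s=(1-s)\,\alpha_0\wedge d\alpha_0+s\,\alpha_1\wedge d\alpha_1$. Every $1$-form $\zeta$ satisfies $\zeta\wedge d\alpha_i=\zeta(R_i)\,\alpha_i\wedge d\alpha_i$. Hence
$$\alpha_s\wedge d\alpha_s\ge(1-\varepsilon)\Omega_s,\qquad|(\alpha_1-\alpha_0)\wedge d\alpha_s|\le\varepsilon\,\Omega_s.$$
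So $\alpha_s$ is a contact form, and its Reeb field satisfies $|(\alpha_1-\alpha_0)(R_s)|\le\varepsilon/(1-\varepsilon)$. Gray's isotopy satisfies $\psi_s^*\alpha_s=e^{g_s}\alpha_0$ with $\partial_sg_s=(\alpha_1-\alpha_0)(R_s)\circ\psi_s$. ∎

*Proof of Theorem 1.5.* Let $\alpha$, $\beta$ and $W$ be as above.

**Claim (1):** *There are $p_1,p_2\in\mathbb N$ such that $E_\varepsilon=E(T_\varepsilon/p_1,T_\varepsilon/p_2)$ satisfies $d(\alpha_{E_\varepsilon},\alpha)\le C\varepsilon$.*

Every smooth circle action on $S^3$ without fixed points is smoothly conjugate to a linear one [Orl72]. So for suitable $p_1,p_2$, some diffeomorphism pulls $\alpha_{E_\varepsilon}$ back to a contact form $\alpha'$ with Reeb field $W$. The $3$-form $(\beta-\alpha')\wedge(d\beta+d\alpha')$ has $W$ in its kernel and therefore vanishes. Hence
$$\int\alpha'\wedge d\alpha'=\int\beta\wedge d\beta>0,$$
and $\alpha'$ is a positive contact form. For $\delta\in(0,1)$ put
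$$\alpha_\delta=(1-\delta)\beta+\delta\alpha,\qquad\alpha'_\delta=(1-\delta)\beta+\delta\alpha'.$$

Write $d\beta=f\,\iota_W(\alpha\wedge d\alpha)$. Then $f\ge0$, and $|W|\le C$ on the support of $f$. If $R_\alpha$ is the Reeb field of $\alpha$, then
$$d\alpha_\delta=\iota_{(1-\delta)fW+\delta R_\alpha}(\alpha\wedge d\alpha).$$
We have $|\alpha_\delta(R_\alpha)-1|\le C\varepsilon$ everywhere, and $|\alpha_\delta(W)-1|\le C\varepsilon$ on the support of $f$. So $\alpha_\delta$ is a positive contact form whose Reeb field has norm at most $C$, independently of $\delta$ and $\varepsilon$. Since $\|\alpha_\delta-\alpha\|_\infty\le\varepsilon$, Lemma 4.4.1 gives $d(\alpha_\delta,\alpha)\le C\varepsilon$.

The form $\alpha'_\delta$ is a positive contact form with Reeb field $W$. So $d(\alpha',\alpha'_\delta)=0$ by the same lemma.

Finally, keep $\varepsilon$ fixed and let $\delta\to0$. The difference $\alpha_\delta-\alpha'_\delta=\delta(\alpha-\alpha')$ tends uniformly to zero, while both Reeb fields stay bounded. Thus $d(\alpha'_\delta,\alpha_\delta)\to0$, and the triangle inequality proves the claim.

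For a convex body $A$ we write $A^t=\{H_A\le t\}$.

**Claim (2):** *There is an ellipsoid $E=E(T/p_1,T/p_2)$ such that for every $\varepsilon>0$ some symplectomorphism $\Phi$ of $\mathbb R^4$ satisfies*
$$K^{te^{-\varepsilon}}\subset\Phi(E^t)\subset K^{te^{\varepsilon}}\qquad\text{for all }t\in[\tfrac12,1].\tag{4.5}$$

By Claim (1), there is a diffeomorphism $\psi$ of $S^3$ with $\psi^*\alpha_K=e^g\alpha_{E_\varepsilon}$, where $g$ is continuous and $|g|\le C\varepsilon$. It is a coorientation-preserving contactomorphism of the standard sphere. Its lift $\widetilde\psi$ to $\mathbb R^4\setminus\{0\}$ is homogeneous, preserves $\lambda$, and satisfies $H_K\circ\widetilde\psi=e^{-g}H_{E_\varepsilon}$.

The group of coorientation-preserving contactomorphisms of the standard $S^3$ is connected [Eli92]. So $\widetilde\psi$ is generated by a homogeneous Hamiltonian. As in [ABHS18, Proposition 4.3], cutting it off near the origin gives a symplectomorphism of $\mathbb R^4$ that agrees with $\widetilde\psi$ outside an arbitrarily small ball. This proves (4.5) with $E_\varepsilon$ and $C\varepsilon$ in place of $E$ and $\varepsilon$.

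By monotonicity of $c_1$, we have $T_\varepsilon/\max(p_1,p_2)=c_1(E_\varepsilon)\to c_1(K)$ as $\varepsilon\to0$. So $p_1,p_2$ are bounded, and they are constant along a sequence $\varepsilon\to0$. Since $T_\varepsilon\to T$, the claim follows. It includes the last assertion of the theorem.

**Claim (3):** *The interiors of $E$ and $K$ are symplectomorphic.*

We use the standard exhaustion argument; compare [LMS13]. Choose $t_i\in[\frac12,1)$ strictly increasing to $1$. By (4.5), there are symplectic embeddings $\Phi_i:E^{t_i}\to\operatorname{int}K$ whose images exhaust $\operatorname{int}K$ and satisfy
$$\Phi_i(E^{t_i})\subset\Phi_{i+1}(\operatorname{int}E^{t_{i+1}}).$$
The space of symplectic embeddings of a four-dimensional ellipsoid into the interior of another is path-connected [McD09; CG19, Proposition 1.5]. So $\Phi_{i+1}^{-1}\circ\Phi_i$ extends to a compactly supported symplectomorphism of $\operatorname{int}E^{t_{i+1}}$. Precomposing $\Phi_{i+1}$ with this extension makes it extend $\Phi_i$, without changing its image. Proceeding inductively, we obtain a symplectomorphism $\operatorname{int}E\to\operatorname{int}K$. ∎

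*Proof of Theorem 1.1.* If $c_k(K)=c_{k+1}(K)$, apply Proposition 3.2.2 and Theorem 1.5. Conversely, convex bodies with symplectomorphic interiors have the same capacities, and two consecutive capacities of a rational ellipsoid coincide. ∎

*Proof of Theorem 1.2.* If $K$ is generalized Zoll, then Proposition 3.1.1 and Theorem 1.5 apply with $T=c_1(K)$. Then $T=c_1(E)=T/\max(p_1,p_2)$, so $p_1=p_2=1$ and $E$ is a ball. The converse is [Mat25, Corollary 1.8]. ∎

### 4.5 Polytopes

*Proof of Corollary 1.6.* Let $K$ be the polytope. Since no $2$-face is Lagrangian, at each boundary point the tangent cone meets the image under $J$ of the normal cone in a single ray [CH21, Section 1.2]. The right derivative of a piecewise linear characteristic is the vector on this ray with $\lambda=1$. So a piecewise linear closed characteristic is determined by its initial point.

Consequently, those that meet the $1$-skeleton cover only a countable union of semialgebraic sets of dimension at most two. Let $Z$ be the closure of the set of piecewise linear systoles that avoid the $1$-skeleton. By hypothesis, $\operatorname{ev}(Z)=\partial K$.

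A piecewise linear systole avoiding the $1$-skeleton crosses each $2$-face at most once. Indeed, let $u,u'$ be the velocities on the two adjacent facets. Then $\omega(u,u')\ne0$, since the $2$-face is not Lagrangian. Two crossings would give four segments with velocities $u,u',u,u'$, in this cyclic order. Change their durations by $s,s',-s,-s'$. The loop stays closed and keeps its period. Its action is a polynomial in $(s,s')$ with quadratic part $ss'\omega(u,u')$, so it has no local maximum at the origin. This contradicts (3.2).

The number of segments is therefore uniformly bounded, and every loop in $Z$ is piecewise linear. So $\operatorname{ev}:Z\to\partial K$ is injective, and hence a homeomorphism. Thus $Z$ is an essential family of period $c_1(K)$, and we conclude as in the proof of Theorem 1.2. ∎

**Example 4.5.1.** Haim-Kislev [HK25] shows that
$$Y=\operatorname{conv}\{0,e_1,e_2,e_3,e_4\}\cap[0,\tfrac12]^4$$
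is generalized Zoll, although its characteristics branch. She leaves open whether it is a symplectic ball. By Theorem 1.2, its interior is symplectomorphic to an open ball.

**Example 4.5.2.** Every ellipsoid in $\mathbb R^4$ satisfies $c_1^2\le2\operatorname{Vol}$. By Theorem 1.1, every convex body that violates this inequality has a strictly increasing sequence of Gutt–Hutchings capacities. This applies to the product of pentagons with which Haim-Kislev and Ostrover disproved Viterbo's conjecture [HO24].
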